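\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate[1]{label=\normalfont(\alph{enumi})}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\gen}{{\mathrm g}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\hgt}{ht}

\title{Exceptional collections on Dolgachev surfaces via Halphen pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

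\begin{document}

\begin{abstract}
Cho and Lee obtained Dolgachev surfaces of type $(2,3)$ from a general pencil of plane cubics by $\Q$-Gorenstein smoothing. They showed that these surfaces carry an exceptional collection of twelve line bundles whose orthogonal is a phantom category. Their proof relies on Macaulay2 computations with plane curves of degree up to $31$. We prove the same theorem by hand, for the same surfaces and the same collection. After a Cremona transformation and a specialization of the base points, the difficult vanishings reduce to two short calculations on Halphen surfaces of index $2$ and $3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

A nonzero admissible subcategory $\mathcal A$ of the derived category of a smooth projective variety is a \emph{phantom} if $K_0(\mathcal A)=0$ and $\HH_\bullet(\mathcal A)=0$. The first examples were found on Barlow surfaces \cite{BGKS} and on products of surfaces of general type \cite{GO}. Cho and Lee \cite{CL} gave the first example on a surface of Kodaira dimension one. They built Dolgachev surfaces of type $(2,3)$ by the smoothing method of Lee and Park \cite{LP}, and proved that a numerically exceptional collection of the form considered by Vial \cite{Vial} is exceptional.

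Later, Tevelev and Urz\'ua \cite{TU} found strong exceptional collections of length $10$ on Dolgachev surfaces of all types. Karzhemanov and Katzarkov \cite{KK} treated a different collection of length $12$ on some special Dolgachev surfaces, by a case analysis with linear algebra done in PARI/GP. The phantoms on rational surfaces in \cite{Krah,MXY} come from interpolation theorems for general points of the plane. Such theorems do not apply to the collection of \cite{CL}, where the points are the base points of a cubic pencil and the nodes of two of its members. In \cite{CL} the resulting interpolation problems are settled by eleven Macaulay2 computations, and we know of no other proof.

In this paper we solve these problems by hand. The surfaces, the collection, the plan of bounding $h^0$ on a rational surface, and the use of Kuznetsov's pseudoheight \cite{Kuz} are all taken from \cite{CL}, but no result of that paper enters our proofs. The tools of Section~\ref{sec:computations} are classical: Cremona transformations, Halphen pencils (see \cite[\S2]{CD}), and specialization of points onto a curve as in Hirschowitz's m\'ethode d'Horace \cite{Hir}. Our contribution is the particular degeneration of the pencil, and the two calculations to which it leads.

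\subsection*{Notations and Conventions}
We work over $\C$. Equalities of divisors are linear equivalences, and a class is \emph{effective} if it has a nonzero section. Intersection numbers on a normal surface are rational. A line bundle is \emph{acyclic} if all its cohomology vanishes. As in \cite{CL}, the superscript $\gen$ refers to the general fiber of a smoothing.

\subsection*{Synopsis of the paper}
Section~\ref{sec:construction} recalls the construction. Two nodal cubics determine a rational surface $Y$, with line class $H$ and exceptional curves $F_1,\dots,F_9$ over the base points of their pencil. Three curves on $Y$ are contracted to give a surface $X$ with two quotient singularities. Certain classes $D$ on $X$ lift to classes $D^\gen$ on the general fiber $X^\gen$ of a smoothing. In Section~\ref{sec:NS} we check that
\begin{equation}\label{eq:G}
\begin{aligned}
G_i^\gen&=-(2H)^\gen+10K_{X^\gen}+(F_i-F_9)^\gen\qquad(1\le i\le 8),\\
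G_9^\gen&=-(2H)^\gen+11K_{X^\gen},\\
G_{10}^\gen&=-3(2H)^\gen+(H-3F_9)^\gen+28K_{X^\gen}
\end{aligned}
\end{equation}
form an orthogonal basis of $\Pic X^\gen$. Section~\ref{sec:collection} proves the theorem of Cho and Lee, together with their table of Ext groups and their value of the pseudoheight.

\begin{theorem}[$={}$Theorem~\ref{thm:collection} and Corollary~\ref{cor:phantom}]\label{thm:main}
Let $X$ come from two general nodal cubics. Let $X^\gen$ be a fiber, distinct from $X$ and sufficiently close to it, of any one-parameter $\Q$-Gorenstein smoothing of $X$. Then there is a semiorthogonal decomposition
\[
\mathrm D^{\rm b}(X^\gen)=\bigl\langle \mathcal A,\ \cO_{X^\gen},\ \cO_{X^\gen}(G_1^\gen),\ \dots,\ \cO_{X^\gen}(G_{10}^\gen),\ \cO_{X^\gen}(2G_{10}^\gen)\bigr\rangle
\]
in which $\mathcal A$ is a phantom category.
\end{theorem}

The proof needs a short list of classes on $X$ to be noneffective, and this is shown in Section~\ref{sec:computations}. In a second plane model of $Y$, the difficult classes have the form $5A+G-2\Delta$, or reduce to it. Here $A$ is the cubic through nine of the blown-up points, $G$ is a $(-1)$-class, and $-2\Delta$ imposes a tacnode. We degenerate the pencil so that the normal bundle of $A$ can be chosen freely. When it has order $2$ or $3$, the six sections of $5A+G$ can be written down, and one sees directly that none has the tacnode.

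\section{Construction of the surfaces}\label{sec:construction}

Take two general nodal cubics in $\P^2$, with nodes $P_1$ and $P_2$, and choose one of the two tangent lines at $P_2$. Let $Y$ be the blow up of the nine base points of their pencil, of $P_1$, of $P_2$, and of the point infinitely near to $P_2$ given by the chosen tangent. The exceptional curves are $F_1,\dots,F_9$, the $(-1)$-curve $E_1$ over $P_1$, and the $(-2)$-curve $E_2$ and $(-1)$-curve $E_3$ over $P_2$. Let $H$ be the pullback of a line, and $C_1,C_2$ the proper transforms of the cubics. The pencil gives an elliptic fibration with fiber class
\[
C_0=3H-\textstyle\sum_{i=1}^9F_i=C_1+2E_1=C_2+2E_2+3E_3,
\]
and $K_Y=-C_0+E_1+E_2+2E_3$. Since the pencil is general, all the other fibers are integral.

We have $C_1^2=-4$, $C_2^2=-5$ and $(C_2.E_2)=1$. Let $\pi\colon Y\to X$ contract $C_1$ and $C_2\cup E_2$. The surface $X$ is projective, with singularities $\frac14(1,1)$ and $\frac19(1,2)$, and $H^1(\cO_X)=H^2(\cO_X)=0$. We keep the same names for images in $\Cl X=\Pic Y/\langle C_1,C_2,E_2\rangle$, and write $K=K_X$. In $\Cl X$ we have $C_0=2E_1=3E_3$ and $K=E_1-E_3$, hence
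\begin{equation}\label{eq:K}
E_3=2K,\qquad E_1=3K,\qquad C_0=6K,\qquad \textstyle\sum F_i=3H-6K.
\end{equation}
Thus $K$ is nef and $K^2=0$. The integral curves of $K$-degree zero are $E_3$, $E_1$ and the integral fibers.

For $D\in\Pic Y$ put $\delta(D)=\bigl((D.C_1),(D.C_2),(D.E_2)\bigr)$. The singularities of $X$ are rational, so a class with $\delta(D)=0$ is the pullback of a Cartier class on $X$ \cite[Theorem~12.1]{Lip}.

\begin{lemma}\label{lem:XtoY}
If $\delta(D)\le(3,3,0)$ in each entry, then $h^0(X,\pi_*D)=h^0(Y,D)$.
\end{lemma}

\begin{proof}
Let $\phi$ be a nonzero section of $\pi_*D$. On $Y$ we have $\operatorname{div}\phi+D=V-W$, where $V$ and $W=aC_1+bC_2+cE_2$ are effective with no common component. So $D+W$ has nonnegative degree on each component of $W$. Since $3-4a<0$ for $a>0$, we get $a=0$. The curve $E_2$ gives $2c\le b$. If $b>0$, then $C_2$ gives $3-5b+c\ge0$, which is impossible. Hence $W=0$.
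\end{proof}

Fix a $\Q$-Gorenstein smoothing $\mathcal X\to\mathbb D$ of $X=\mathcal X_0$ over a small disc. Such smoothings exist, and their fibers $\mathcal X_t$, $t\neq0$, are Dolgachev surfaces of type $(2,3)$; see \cite{LP} and \cite[\S2]{CL}. We shall derive the few properties of $\mathcal X_t$ that we use. Put $\Lambda=\Pic X+\Z K\subset\Cl X$.

\begin{proposition}\label{prop:lifting}
For $t\ne0$ the following hold.
\begin{enumerate}
\item $\mathcal X_t$ is projective with $p_g=q=0$, and $\Pic\mathcal X_t=H^2(\mathcal X_t,\Z)$ is torsion-free.
\item There is a homomorphism $\Lambda\to\Pic\mathcal X_t$, $D\mapsto D_t$, which preserves intersection numbers and sends $K$ to $K_{\mathcal X_t}$.
\item For each $D\in\Lambda$, the numbers $h^p(D_t)$ are constant outside a closed discrete subset of $\mathbb D$, and there $h^0(D_t)\le h^0(X,D)$.
\end{enumerate}
\end{proposition}

\begin{proof}
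By semicontinuity, $h^1(\cO)=h^2(\cO)=0$ on all fibers. The exponential sequence then gives $\Pic\mathcal X=H^2(\mathcal X,\Z)=H^2(X,\Z)=\Pic X$. In particular an ample line bundle on $X$ extends.

Let $X^\circ$ be the complement of small neighborhoods of the two singular points. Since $Y$ is simply connected, $H_1(X^\circ,\Z)$ is the cokernel of $\delta\colon\Pic Y\to\Z^3$. This is zero, because $F_9$, $E_3$ and $H-E_1-E_2-E_3$ map to $(1,1,0)$, $(0,1,1)$ and $(1,1,1)$. The surface $\mathcal X_t$ is the union of $X^\circ$ and two Milnor fibers, and $H_1$ of each Milnor fiber is a quotient of $H_1$ of its boundary \cite[Lemma~2.1]{Hac}. Thus $H_1(\mathcal X_t,\Z)=0$, which proves (a).

Write $D=N+jK$ with $N\in\Pic X$, and extend $N$ to a line bundle $\mathcal N$ on $\mathcal X$. Let $D_t$ be the restriction of the reflexive sheaf $\mathcal F=\mathcal N\otimes\cO_{\mathcal X}(jK_{\mathcal X})$. As $K_{\mathcal X}$ is $\Q$-Cartier, a multiple of $D_t$ is the restriction of the unique extension of the same multiple of $D$. So $D_t$ is well defined by (a), and (b) follows.

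The sheaf $\mathcal F$ is flat over $\mathbb D$. Since it is reflexive, $\mathcal F|_X$ is torsion-free, and therefore embeds in $\cO_X(D)$. Now (c) is the semicontinuity theorem.
\end{proof}

In \cite{CL} liftings are defined through the injective specialization map $H_2(\mathcal X_t,\Z)\to H_2(X,\Z)$. The two definitions agree on Cartier classes, hence on $\Lambda$ by (a).

The group $\Lambda$ is countable, so we may choose $t$ outside all the discrete sets in (c). We write $X^\gen=\mathcal X_t$ and $D^\gen=D_t$ for such a $t$. Then
\begin{equation}\label{eq:semicont}
h^0(X^\gen,D^\gen)\le h^0(X,D)\qquad\text{for all }D\in\Lambda.
\end{equation}
By (c), any statement about the cohomology of finitely many $D^\gen$ remains true for every small $t\ne0$.

\section{The N\'eron--Severi lattice}\label{sec:NS}

It is convenient to work with the negatives of the classes \eqref{eq:G}. In $\Cl X$ put
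\[
e_9=2H-11K,\qquad e_i=e_9+K+F_9-F_i\quad(i\le8),\qquad h=5H+3F_9-28K.
\]

\begin{proposition}\label{prop:lattice}
These classes lie in $\Lambda$ and satisfy
\[
(e_i.e_j)=-\delta_{ij},\qquad (h.e_i)=0,\qquad h^2=1,\qquad K=3h-\textstyle\sum_{i=1}^9 e_i.
\]
Their liftings $e_i^\gen=-G_i^\gen$ and $h^\gen=-G_{10}^\gen$ form a basis of $\Pic X^\gen$.
\end{proposition}

\begin{proof}
The map $\delta$ vanishes on $F_9-F_i$, on $H-3F_9$, and on
\[
N=5H-\textstyle\sum F_i-3E_1-2E_2-4E_3.
\]
By \eqref{eq:K}, $\pi_*N=e_9$ and $h=3e_9-(H-3F_9)+5K$, so all the classes lie in $\Lambda$. From $N^2=-1$, $(N.C_0)=6$ and $(N.F_9-F_i)=0$ we get $(e_i.e_j)=-\delta_{ij}$ and $(K.e_i)=1$. The formula for $K$ follows from \eqref{eq:K}, and it gives the products involving $h$. By Noether's formula $b_2(X^\gen)=10$. So the liftings span a unimodular sublattice of full rank in the lattice $\Pic X^\gen$, which must be all of it.
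\end{proof}

Thus every class on $X^\gen$ is a lifting, and \eqref{eq:semicont} carries the description of curves after \eqref{eq:K} over to $X^\gen$.

\begin{corollary}\label{cor:nef}
The class $K_{X^\gen}$ is nef, and $h^0(2K_{X^\gen})\le1$. An effective class of $K_{X^\gen}$-degree zero equals $kK_{X^\gen}$ with $k=0$ or $k\ge2$. \qed
\end{corollary}

Since $K_{X^\gen}$ is nef, of square zero and not numerically trivial, $X^\gen$ has Kodaira dimension one. By deformation invariance \cite{Iit}, so has every $\mathcal X_t$ with $t\neq0$.

\section{Exceptional collections of maximal length}\label{sec:collection}

\subsection{The exceptional collection}
The following proposition is proved in Section~\ref{sec:computations}.

\begin{proposition}\label{prop:key}
Suppose the two nodal cubics are general, and let $1\le i\le8$.
\begin{enumerate}
\item None of the following classes is effective on $X$, where $a\in\{1,2\}$:
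\[
e_i,\quad e_9,\quad ah,\quad ah-e_i,\quad ah-e_9,\quad ah-e_i-e_9,\quad 2h-K.
\]
\item $h^0(X,K+e_i)\le1$ and $h^0(X,K+e_9)\le1$.
\end{enumerate}
\end{proposition}

By \eqref{eq:semicont} the same holds on $X^\gen$. In the rest of this section we work on $X^\gen$ and omit the superscript from divisors. Put $G_0=0$ and $G_{11}=2G_{10}$.

\begin{theorem}\label{thm:collection}
The line bundles $\cO(G_0),\dots,\cO(G_{11})$ form an exceptional collection on $X^\gen$. For $j<i$, the group $\Ext^p(\cO(G_j),\cO(G_i))$ vanishes if $p\ne2$, and has dimension $(K.G_j-G_i)$ if $p=2$.
\end{theorem}

\begin{proof}
The differences $G_j-G_i$ with $j<i$ are classes $e_i-e_j$ and the members of
\[
\mathcal S=\{e_i,\ h-e_i,\ h,\ 2h-e_i,\ 2h : 1\le i\le9\}.
\]
The latter have $K$-degrees $1,2,3,5,6$ respectively.

\smallskip\noindent\textbf{Step 1.} Let $D$ be a member of $\mathcal S$, a class $e_i-e_j$ with $i\ne j$, or a class $ah-e_i-e_9$ as in Proposition~\ref{prop:key}. Then $D^2=(K.D)-2$, so $\chi(D)=0$. We have $h^0(D)=0$ by Proposition~\ref{prop:key}, or by Corollary~\ref{cor:nef} for $e_i-e_j$. The class $K-D$ has negative $K$-degree, or $K$-degree zero and square $-2$, so $h^2(D)=0$ by Corollary~\ref{cor:nef}. Thus $D$ is acyclic. Since $p_g=q=0$, the collection is exceptional, and the second assertion holds for $1\le j<i\le9$.

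It remains to show that $h^1(K+D)=0$ for $D\in\mathcal S$. Indeed, $h^0(-D)=0$ and $\chi(-D)=(K.D)$, so the theorem will follow from Serre duality. Note that $K+D$ is effective, since $h^0(K+D)=h^2(-D)\ge(K.D)>0$.

\smallskip\noindent\textbf{Step 2.} \emph{For $D\in\mathcal S$, the class $D-K$ is not effective.} For $D=2h$ this is part of Proposition~\ref{prop:key}. Otherwise there is $D'\in\mathcal S$ with $D+D'\in\{h,2h\}$. If $D-K$ were effective, then so would be $(D-K)+(K+D')=D+D'$.

\smallskip\noindent\textbf{Step 3.} By Proposition~\ref{prop:key}(b), $h^0(K+e_j)=1$ and hence $h^1(K+e_j)=0$. Let $Z_j$ be the member of $|K+e_j|$. It has arithmetic genus $2$, and we claim that it is integral. Since $(K.Z_j)=1$, Corollary~\ref{cor:nef} shows that $Z_j$ is the sum of an integral curve $Z'$ and an effective divisor of class $kK$, with $k=0$ or $k\ge2$. Adjunction gives $p_a(Z')=2-k$, so $k\le2$. If $k=2$ then $Z'=e_j-K$, contrary to Step 2. So $k=0$.

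\smallskip\noindent\textbf{Step 4.} Let $D\in\mathcal S$ have $K$-degree $d\ge2$. Take $j=1$ if $D=ah-e_9$, and $j=9$ otherwise. Then $(D.e_j)=0$, and $D-e_j$ is acyclic by Step 1. In the sequence
\[
0\to\cO(D-e_j)\to\cO(K+D)\to\cO_{Z_j}(K+D)\to0
\]
the last term has degree $d+1>2p_a(Z_j)-2$. Hence $h^1(K+D)=0$.
\end{proof}

\subsection{Incompleteness of the collection}
Let $\mathcal A$ be the right orthogonal of the collection. For a divisor $D$ let $\hgt(D)$ be the least $p$ with $H^p(D)\ne0$, or $\infty$ if $D$ is acyclic. The \emph{anticanonical pseudoheight} of the collection is
\[
\mathrm{ph_{ac}}=\min_{a_0<\dots<a_r}\Bigl(\sum_{i=1}^{r}\hgt(G_{a_i}-G_{a_{i-1}})+\hgt(G_{a_0}-G_{a_r}-K)-r\Bigr).
\]
By \cite[Corollary~4.6]{Kuz}, on a surface the restriction $\HH^p(X^\gen)\to\HH^p(\mathcal A)$ is bijective for $p\le\mathrm{ph_{ac}}$ and injective for $p=\mathrm{ph_{ac}}+1$.

\begin{corollary}\label{cor:phantom}
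We have $K_0(\mathcal A)=0$, $\HH_\bullet(\mathcal A)=0$ and $\mathrm{ph_{ac}}=2$. In particular $\HH^0(\mathcal A)=\C$, and $\mathcal A$ is a phantom category.
\end{corollary}

\begin{proof}
A surface with $p_g=q=0$ that is not of general type has $\mathrm{CH}^2=\Z$ \cite{BKL}. The codimension filtration on $K_0(X^\gen)$ has quotients $\Z$, $\Pic X^\gen$ and $\mathrm{CH}^2$, so $K_0(X^\gen)\simeq\Z^{12}$. The total dimension of $\HH_\bullet(X^\gen)$ is the sum of the Betti numbers, which is $12$. Both invariants are additive in semiorthogonal decompositions, so both vanish for $\mathcal A$.

By Corollary~\ref{cor:nef}, $h^0(-K)=0$ and $h^2(-K)\le1$. Since $\chi(-K)=1$, we get $\hgt(-K)=2$, so a chain with $r=0$ contributes $2$. Let $r\ge1$. The first $r$ terms are at least $2$ by Theorem~\ref{thm:collection}. The class $G_{a_0}-G_{a_r}-K$ is not effective, by Step 2 above or by Corollary~\ref{cor:nef}. So the chain contributes at least $2r+1-r\ge2$.
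\end{proof}

These arguments use the cohomology of only finitely many classes. Their conclusions therefore hold for every small $t\ne0$, as stated in Theorem~\ref{thm:main}.

\section{Cohomology computations}\label{sec:computations}

We now prove Proposition~\ref{prop:key}. We take $i=1$, as Lemma~\ref{lem:limit} will cover every numbering of the base points.

\subsection{A second plane model}
Choose coordinates $(x:y:1)$ with $P_1=(1:0:0)$ and $P_2=(0:1:0)$, such that the chosen tangent at $P_2$ is $x=0$. The cubics are then
\[
x\alpha(y)+\beta(y)=0,\qquad xy(ax+b)+(\text{a cubic in }x)=0,
\]
with $\deg\alpha\le2$ and $\deg\beta\le3$. Apply the Cremona transformation $u=1/x$. In the new plane, with coordinates $(u:y:1)$, the base points become the solutions $p_1,\dots,p_9$ of
\begin{equation}\label{eq:system}
u\beta(y)+\alpha(y)=0,\qquad u\,c(u,y)+\gamma=0,\qquad u\ne0.
\end{equation}
Here $\gamma\in\C$, and $c$ is an arbitrary polynomial of degree at most $2$ with no $y^2$ term.

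The surface $Y$ is the blow up of the new plane at $p_1,\dots,p_9$, at $o=(1:0:0)$, at $q=(0:1:0)$, and at the point infinitely near to $q$ along the line $R=\{u=0\}$. The new line class, the curve over $o$, and the last exceptional curve over $q$ are
\[
M=2H-E_1-E_2-2E_3,\qquad T=H-E_2-2E_3,\qquad \ell=H-E_1-E_2-E_3.
\]
The other curve over $q$ is $E_2$. Put
\[
\Delta=2\ell+E_2,\qquad A=3M-T-\textstyle\sum_{i=1}^8F_i,\qquad B=4M-3T-\sum_{i=1}^8F_i.
\]
Using \eqref{eq:K} we find:
\[
\begin{array}{c|c|c@{\qquad\qquad}c|c|c}
D&\pi_*D&\delta(D)&D&\pi_*D&\delta(D)\\ \hline
M&2H-7K&(4,3,0)&\Delta&2H-10K&(2,3,0)\\
T&H-4K&(3,0,0)&A&2H+F_9-11K&(1,1,0)\\
\ell&H-5K&(1,1,1)&B&2H+F_9-10K&(-1,4,0)
\end{array}
\]
Together with $\delta(F_i)=(1,1,0)$, this gives representatives on $Y$ for the classes of Proposition~\ref{prop:key}:
\[
\begin{array}{r|l|l|c}
&\pi_*D&D&\delta(D)\\ \hline
1&e_1&\Delta+F_9-F_1&(2,3,0)\\
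2&e_9&A-F_9&(0,0,0)\\
3&h&3A-\ell&(2,2,-1)\\
4&h-e_9&2A+F_9-\ell&(2,2,-1)\\
5&2h-K&7A-F_9-2\Delta&(2,0,0)\\
6&h-e_1&2A+F_1-T&(0,3,0)\\
7&h-e_1-e_9&A+F_1-T+F_9&(0,3,0)\\ \hline
8&2h-e_9&5A+B-2\Delta&(0,3,0)\\
9&2h-e_1-e_9&5A+F_1-2\Delta&(2,0,0)\\
10&2h&6A+B-F_9-2\Delta&(0,3,0)\\
11&2h-e_1&6A+F_1-F_9-2\Delta&(2,0,0)\\ \hline
12&K+e_9&\Delta&(2,3,0)\\
13&K+e_1&A+(M-T-F_1)-\ell&(0,2,-1)
\end{array}
\]
By Lemma~\ref{lem:XtoY}, we must show that $h^0(Y,D)=0$ in rows 1--11 and that $h^0(Y,D)\le1$ in rows 12 and 13.

\subsection{A degeneration of the pencil}
We now let six of the points $p_i$ move onto a conic and the other three onto the line $R$.

\begin{definition}
A \emph{special configuration} consists of a smooth plane cubic $A$, with a flex $o$ as the origin of its group law, and of points $p_1,\dots,p_8,n\in A$ and $q,p_9\in\P^2$ as follows.
\begin{enumerate}
\item The points $o,p_1,\dots,p_8,n$ are distinct, $p_{j+3}=-p_j$ for $j=1,2,3$, and $p_7+p_8+n=0$. Hence $p_1,\dots,p_6$ lie on a conic $\Gamma$, and $p_7,p_8,n$ lie on a line $R$.
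\item The conic $\Gamma$ is smooth and meets $R$ in two distinct points $q,q'$.
\item The point $p_9$ lies on $R\setminus\{q,q',p_7,p_8\}$.
\end{enumerate}
We write $Y_0$ for the blow up of $o,p_1,\dots,p_9,q$ and the point infinitely near to $q$ along $R$. The classes $M,T,F_i,\ell,\Delta,A,B$ on $Y_0$ are defined as on $Y$.
\end{definition}

Special configurations exist for any given $n\ne o$: take $p_1,p_2,p_3$ general, and let $R$ be a general line through $n$. The points $q,q'$ do not lie on $A$, since $\Gamma\cap A$ and $R\cap A$ are disjoint. Nor do they lie on the line $\rho_j$ through $o,p_j,p_{j+3}$, which meets $\Gamma$ only at $p_j$ and $p_{j+3}$.

\begin{lemma}\label{lem:limit}
Let $D$ be a class in the table, and take any special configuration. Then $h^0(Y,D)\le h^0(Y_0,D)$ for two general nodal cubics and every numbering of the base points.
\end{lemma}

\begin{proof}
Consider the tuples $(\alpha,\beta,c,\gamma,p_1,p_9)$ such that \eqref{eq:system} has nine transversal solutions, of which $p_1,p_9$ are two. The first equation involves $1,u,y$ and the second involves $1,u,uy$, all with free coefficients. So two distinct points of $\{u\neq0\}$ impose independent conditions on each equation. The tuples therefore form an open subset of a vector bundle over the space of such pairs, which is irreducible. It maps with finite fibers to the space of $(\alpha,\beta,c,\gamma)$. As $D$ is symmetric in $F_2,\dots,F_8$, semicontinuity reduces the lemma to showing that the special configuration is a limit of solution sets of \eqref{eq:system}.

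Choose coordinates with $o=(1:0:0)$, $q=(0:1:0)$ and $R=\{u=0\}$. Let $\beta(y)=0$ be the union of the three lines $\rho_j$, and let $c(u,y)=0$ be $\Gamma$. Then $c$ has no $y^2$ term, $c(0,y)$ has degree one with its root at $q'$, and $\beta(q')\ne0$. Division by $c(0,y)$ writes the cubic polynomial with roots $p_7,p_8,p_9$ as
\[
\gamma\beta(y)-\alpha(y)c(0,y),\qquad \gamma\ne0,\quad\deg\alpha\le2.
\]
Consider \eqref{eq:system} for $(\varepsilon\alpha,\beta,c,\varepsilon\gamma)$ with $\varepsilon$ small. By the implicit function theorem, it has six transversal solutions tending to the points $p_1,\dots,p_6$ of $\beta=c=0$. The substitution $u=\varepsilon v$ turns it into
\[
v\beta(y)+\alpha(y)=0,\qquad v\,c(\varepsilon v,y)+\gamma=0.
\]
For $\varepsilon=0$ this says that $v=-\gamma/c(0,y)$ and that $y$ is one of the three simple roots of our cubic polynomial. We get three more transversal solutions, tending to $p_7,p_8,p_9$. By B\'ezout's theorem for the original cubics there are no others.
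\end{proof}

We may thus use a different special configuration for each row of the table.

\subsection{Two calculations on Halphen surfaces}
Let $Z$ be the blow up of $o,p_1,\dots,p_8$ in a special configuration, and keep the names $A,\Gamma,R,\rho_j$ for the proper transforms. The curve $A$ is anticanonical, with
\[
\cO_A(A)=\cO_A(n-o).
\]
The curves $\Gamma$ and $\rho_j$ are disjoint from $A$, and $R$ is a $(-1)$-curve meeting $A$ only at $n$. We regard sections of divisors on $Z$ as rational functions.

\begin{lemma}\label{lem:halphen}
Suppose $n$ has finite order $k\ge2$, and let $G\subset Z$ be a $(-1)$-curve.
\begin{enumerate}
\item There is a morphism $f\colon Z\to\P^1$ with $f^*(\infty)=kA$ and $f|_\Gamma=0$. The powers $f^i$ with $ki\le m$ form a basis of $H^0(mA)$.
\item There are $s_j\in H^0(jA+G)$ for $0\le j<k$, with $s_0=1$, such that $s_j$ has a pole of order exactly $j$ along $A$. The products $f^is_j$ with $ki+j\le m$ form a basis of $H^0(mA+G)$.
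\end{enumerate}
\end{lemma}

\begin{proof}
Restrict successively to $A$. The bundle $\cO_A(mA)$ is trivial if $k\mid m$, and acyclic otherwise. So $H^1((k-1)A)=0$, and a trivialization of $\cO_A(kA)$ lifts to a function $f$. It is constant on $\Gamma$, and we subtract the constant. Also $h^0(mA)\le1+\lfloor m/k\rfloor$, which gives (a).

For (b), we have $h^0(G)=1$ and $h^1(G)=0$, and each $\cO_A(mA+G)$ has degree one. Hence $h^0(mA+G)=m+1$ for $m\ge0$, and the $s_j$ exist. The listed products have distinct pole orders $0,\dots,m$ along $A$.
\end{proof}

Let $(z,w)$ be local coordinates at $q$ with $R=\{w=0\}$. Vanishing order along $\ell$ is the monomial valuation giving $z$ weight $1$ and $w$ weight $2$. So for $D\in\Pic Z$, a section of $D-2\Delta$ on $Y_0$ is a section of $D$ on $Z$ whose germ at $q$ lies in the tacnode ideal
\[
I=(w^2,\ wz^2,\ z^4).
\]

\begin{proposition}\label{prop:three}
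If $n$ has order $3$, then $5A+R-2\Delta$ is not effective, possibly after exchanging $q$ and $q'$.
\end{proposition}

\begin{proof}
Take the affine coordinate $z$ on $R$ with values $0,1,\infty$ at $q,q',n$. After scaling $f$,
\[
f|_R=z(z-1)(z-\lambda)
\]
for some $\lambda\in\C$. Exchanging $q$ and $q'$ replaces $\lambda$ by $1-\lambda$, so we may assume $\operatorname{Re}\lambda\ge\frac12$. Then $\lambda\ne0$ and $\lambda^2+\lambda+1\ne0$.

Identify $\cO_R(R)$ with $\cO_R(-n)$. Sections of $mA+R$ then restrict to polynomials in $z$ of degree at most $m-1$. Let $\phi\in H^0(5A+R)$ have its germ in $I$, so that it restricts to $\kappa z^4$ for some $\kappa\in\C$. By Lemma~\ref{lem:halphen}, $\phi=\phi_0+f\phi_1$ with $\phi_0,\phi_1\in H^0(2A+R)$. Hence $\kappa z^4$ is congruent modulo $f|_R$ to a polynomial of degree at most one. But
\[
z^4\equiv(\lambda^2+\lambda+1)z^2-\lambda(\lambda+1)z\pmod{f|_R},
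\]
so $\kappa=0$. Thus $\phi$ lies in $H^0(5A)=\langle1,f\rangle$. Its germ as a section of $5A+R$ is $w\phi$, and $w\phi\in I$ forces $\phi|_R$ to vanish twice at $q$. Since $f|_R$ has a simple zero there, $\phi=0$.
\end{proof}

\begin{proposition}\label{prop:two}
If $n$ has order $2$, then $5A+F_1-2\Delta$ is not effective.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:halphen} with $G=F_1$, and put $s=s_1-s_1(q)$. The function $f|_R$ has degree two and vanishes at $q$ and $q'$. So $f$ is a local coordinate on $R$ at $q$, and a local equation of $\Gamma$ there.

Since $h^0(A)=1$, the polar divisor of $s$ is exactly $A+F_1$. The zero divisor of $s$ misses $F_1$, because $(A+F_1.F_1)=0$. It meets $A$ only at the sum $n+p_1$, which differs from $n$. Therefore $s|_\Gamma$ has a single simple pole, at $\Gamma\cap F_1$, and $s|_R$ has a single simple pole, at $n$. Both restrictions thus have degree one. It follows that $(f,s)$ are local coordinates at $q$, in which $R$ is a graph
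\[
s=\sigma(f)=\mu f+O(f^2),\qquad\mu\ne0.
\]
Take $z=f$ and $w=s-\sigma(f)$. A section of $5A+F_1$ has the form
\[
U(f)+sV(f)=\bigl(U(z)+\sigma(z)V(z)\bigr)+wV(z),\qquad\deg U,\deg V\le2.
\]
If it lies in $I$, then $V=\kappa z^2$ and $U+\sigma V=O(z^4)$. The coefficient of $z^3$ gives $\kappa\mu=0$. Hence $V=0$, and then $U=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}
Call a special configuration \emph{generic} if $p_1$ and $n$ are linearly independent over $\Z$ in the group $A$. Every special configuration is a limit of generic ones. By Lemma~\ref{lem:limit}, it suffices to verify each row of the table on some $Y_0$.

\smallskip\noindent\textbf{Rows 1--7, 12 and 13.} Take a generic configuration with $p_9\ne n$, so that $A$ contains neither $p_9$ nor $q$. The classes $mA$ for $m\neq0$, and $mA+F_1-T$ for all $m$, restrict to nontrivial bundles of degree zero on $A$. Subtracting $A$ repeatedly, we see that $h^0(mA)=1$ for $m\ge0$, and that $mA+F_1-T$ is never effective. This settles rows 2--7, since $F_9$ would be a fixed component in rows 4 and 7. Rows 1 and 12 hold because $\Delta+F_9$ is contracted to points in the plane and does not contain $F_1$. For row 13, the only member of $|M-T-F_1|$ is $\rho_1+F_4$, which has degree one on $A$. So $h^0(A+\rho_1+F_4)\le2$, and the member $A+\rho_1+F_4$ does not contain $\ell$.

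\smallskip\noindent\textbf{Rows 8 and 9.} On $Z$ we have $B=R+\rho_1+\rho_2+\rho_3$. The $\rho_j$ are disjoint, and $5A+B-2\Delta$ has degree $-1$ on each of them. So this class has the same sections as $5A+R-2\Delta$, and row 8 follows from Proposition~\ref{prop:three}. Row 9 is Proposition~\ref{prop:two}.

\smallskip\noindent\textbf{Rows 10 and 11.} Let $G$ be $B$ or $F_1$. By the previous case and semicontinuity, $5A+G-2\Delta$ is not effective for some generic configuration. This statement does not involve $p_9$, so we may take $p_9=n$. Then $A-F_9$ is a smooth elliptic curve on $Y_0$. The class $D=6A+G-F_9-2\Delta$ restricts to it with degree zero, and corresponds to the point $6n$ if $G=B$, and to $5n+p_1$ if $G=F_1$. Neither point is zero, so
\[
h^0(D)=h^0\bigl(D-(A-F_9)\bigr)=h^0(5A+G-2\Delta)=0.
\]
This proves Proposition~\ref{prop:key}, and with it Theorem~\ref{thm:main}. \qed

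\end{document}
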